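\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\bom}{\bar\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nonlinear instability of von K\'arm\'an vortex streets\\ with cores of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Incompressible Euler equation, von K\'arm\'an vortex street, orbital instability, slow manifold}
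\subjclass[2020]{Primary 76B47; Secondary 35Q35, 76E30}

\begin{abstract}
We prove that every nondegenerate vortex street traveling with nonzero velocity is a nonlinearly unstable solution of the 2D Euler equation, modulo translations, both in the $L^1$ norm of the vorticity and in the energy norm. The cores may have any size and be of any number, they may be patches or carry distributed vorticity, and no unstable eigenvalue is needed. The perturbed data have the same period, impulse and vorticity distribution as the street. Nondegeneracy holds for concentrated streets, and hence outside a discrete set on any analytic continuation of them to large cores. The instability is a slow drift along the family of streets, driven by the lift on a small imbalance $m$ of circulation. We follow it for a time of order $1/m$ by constructing approximate solutions with an exponentially small error.
\end{abstract}

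\maketitle

\section{Introduction}

Periodic rows of vortices of both signs, translating without change of shape, are the classical model for the wake of a body. Their stability has been debated since von K\'arm\'an introduced them \cite{Karman}. We regard them as solutions of the Euler equation on the cylinder $\calC=\bbT\times\bbR$, $\bbT=\bbR/2\pi\bbZ$:
\begin{equation}\label{eq:Euler}
\partial_t\omega+u[\omega]\cdot\nabla\omega=0,\qquad u[\omega]=\nabla^\perp\psi[\omega],\qquad \psi[\omega]=G*\omega,
\end{equation}
where $a^\perp=(a_2,-a_1)$ and
\[
G(x)=-\frac1{4\pi}\log(2\cosh x_2-2\cos x_1).
\]
Bounded, compactly supported data give unique global solutions, which are transported by their flow (see \cite{BD,MB}). The simplest street consists of point vortices of circulations $\pm\Gamma_0$ at $(0,h/2)$ and $(a,-h/2)$. Its velocity is
\begin{equation}\label{eq:pv}
\frac{\Gamma_0}{4\pi}\,\frac{(\sinh h,\sin a)}{\cosh h-\cos a}.
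\end{equation}

Jeong, Qin and Woo \cite{JQW} recently showed that streets of two small patches with $a\approx\pi$ are global maximizers of the kinetic energy. They deduced orbital stability in $L^1$ for as long as the support of the solution obeys a bound on its vertical extent. This leaves open whether a street is stable without such a hypothesis, and they propose to study the stability of streets with large cores.

In this paper we show that vortex streets are unstable whatever the size of their cores, provided that they move and satisfy a nondegeneracy condition. The mechanism does not depend on the spectrum of the linearized equation, and it operates for energy maximizers as well.

\subsection{Main results}
We write $a\wedge b=a_1b_2-a_2b_1$, so that $w\cdot\nabla\psi=u\wedge w$. Let $B_s$ be the closed disc of radius $s$ about the origin, let $B=B_1$, and let $(r,\theta)$ be polar coordinates on $B$. A subscript $\theta$ denotes $\partial_\theta$.

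\begin{definition}[Vortex street]\label{def:street}
A \textbf{street} is a traveling wave $\bom(x-Vt)$ of \eqref{eq:Euler} with $\int_\calC\bom=0$, of the form
\begin{equation}\label{eq:street}
\bom=\sum_{j=1}^J\int_{(0,1]}\mathbf 1_{\Lambda_j(B_s)}\,d\nu_j(s),
\end{equation}
with the following properties.
\begin{itemize}
\item Each $\nu_j$ is a nonzero finite signed measure on $(0,1]$. Its support in $(0,1]$ is denoted by $S_j$.
\item Each $\Lambda_j:B\to\bbR^2$ is bi-Lipschitz and preserves orientation, and $\partial_\theta\Lambda_j$ is Lipschitz. The \textbf{cores} $\Lambda_j(B)$ and their translates by $2\pi\bbZ\times\{0\}$ are pairwise disjoint.
\item On the \textbf{contours} $\Lambda_j(\partial B_s)$, $s\in S_j$, we have, for some constant $C$,
\begin{equation}\label{eq:beta}
u[\bom]\circ\Lambda_j-V=\beta\,\partial_\theta\Lambda_j,\qquad C^{-1}\le|\beta|\le C .
\end{equation}
\end{itemize}
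\end{definition}

Patches correspond to multiples of $\nu_j=\delta_1$. Every traveling wave of zero circulation formed by simply connected uniform patches with $C^{1,1}$ boundaries and disjoint closures is a street, since \eqref{eq:beta} then follows from Hopf's lemma. The definition also covers nested patches without stagnation points on their boundaries, and smooth cores filled with closed streamlines around a nondegenerate center.

Let $\Sigma$ be the disjoint union of the sets $\Sigma_j=\{x\in B:|x|\in S_j\}$, with the signed measure $d\Sigma=d\theta\,d\nu_j(s)$. We often omit the index $j$. A displacement of the cores by Lipschitz maps $Z_j:B\to\bbR^2$ has the normal component $\zeta=Z\wedge\Lambda_\theta$ on $\Sigma$. To first order it changes the stream function by
\[
\phi(x)=\int_\Sigma G(x-\Lambda(y))\,\zeta(y)\,d\Sigma(y).
\]
The traveling wave equation, linearized with the areas inside the contours fixed and with a change $V'\in\bbR^2$ of the velocity, reads
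\begin{equation}\label{eq:lin}
\int_\bbT\zeta\,d\theta=0\quad\text{and}\quad \phi\circ\Lambda-\beta\zeta-V'\wedge\Lambda=\mathrm{const}\qquad\text{on each contour}.
\end{equation}
The impulse $\int x\,\omega\,dx$ is unchanged to first order when
\begin{equation}\label{eq:linP}
\int_\Sigma\Lambda\,\zeta\,d\Sigma=0 .
\end{equation}

\begin{definition}[Nondegeneracy]
A street is \textbf{nondegenerate} if the only solutions of \eqref{eq:lin}--\eqref{eq:linP} are the translations: $V'=0$ and $\zeta=b\wedge\Lambda_\theta$ with $b\in\bbR^2$.
\end{definition}

This is the condition under which the implicit function theorem continues the street with its impulse as a parameter. It imposes no sign on the second variation of the energy.

Let $\tau_b\omega=\omega(\cdot-b)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\calC)}$. We measure the distance to the orbit of $\bom$ by
\[
d(\omega)=\inf_{b\in\calC}\|\omega-\tau_b\bom\|_1,\qquad d_E(\omega)=\inf_{b\in\calC}\|u[\omega-\tau_b\bom]\|_2 .
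\]

\begin{theorem}[Nonlinear instability]\label{thm:main}
Let $\bom$ be a nondegenerate street with $V\ne0$. There are constants $\eta,T,c,C>0$ such that for every sufficiently small $m>0$ there is a compactly supported solution $\omega(t)$ of \eqref{eq:Euler} with the following properties.
\begin{enumerate}
\item[(i)] The datum $\omega(0)$ is a rearrangement of $\bom$, it satisfies $\int x_2\,\omega(0)=\int x_2\,\bom$, and
\[
\|\omega(0)-\bom\|_1+\|u[\omega(0)-\bom]\|_2^2\le Cm .
\]
\item[(ii)] For $0\le t\le T/m$ we have $cmt-Cm\le d(\omega(t))\le Cm(1+t)$. At the final time,
\[
d(\omega(T/m))\ge\eta\qquad\text{and}\qquad d_E(\omega(T/m))\ge\eta .
\]
\item[(iii)] For each $t\in[0,T/m]$, the vorticity $\omega(t)$ is within $Cm$ in $L^1$ of some street that is a rearrangement of $\bom$.
\end{enumerate}
There is also a solution satisfying \textup{(iii)} and the assertions on $d$ in \textup{(ii)} whose datum has the form \eqref{eq:street}, with each $\Lambda_j$ changed by $O(m)$ in the Lipschitz norm. Its total circulation is of order $m$.
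\end{theorem}

The next result shows that the hypothesis holds at almost every member of the families that grow out of von K\'arm\'an's point vortices. An \emph{analytic curve} of streets is a path along which the contours and the velocity depend analytically on a local parameter; see Definition~\ref{def:curve}. This is the kind of path produced by analytic global bifurcation theory \cite{BT}. It may have turning points, and the cores may grow along it.

\begin{theorem}[From small cores to large cores]\label{thm:family}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\rho_\pm\ge0$ be bounded, radially nonincreasing functions supported in $B$, with the same integral $\Gamma_0>0$. Let $(a,h)\in\calC\setminus\{(0,0),(\pi,0)\}$. For all small $\eps>0$ there is a nondegenerate street with $V\neq0$ whose two cores carry rearrangements of $\pm\eps^{-2}\rho_\pm(\cdot/\eps)$, with centroids $(0,h/2)$ and $(a,-h/2)$.
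\item[(ii)] Suppose that an analytic curve of streets contains one nondegenerate street with $V\ne0$, for instance one from \textup{(i)}. Then Theorem~\ref{thm:main} applies to every street on the curve, except for a discrete set of parameters.
\end{enumerate}
\end{theorem}

As a special case, the support hypothesis in \cite[Theorem 1.3]{JQW} cannot be removed.

\begin{corollary}\label{cor:JQW}
Fix $\mu>0$ and let $\eps>0$ be small. The set of translates of the energy maximizers $\mathcal S^{\rm cen}_{\mu,\eps}$ of \cite{JQW} is unstable in $L^1$ under patch perturbations with the same areas and the same impulse $\mu$.
\end{corollary}

Finally, if the distance also measures the support, then no moving street is stable, degenerate or not. This statement is elementary and needs no structure of the cores.

\begin{theorem}[Instability without nondegeneracy]\label{thm:all}
Let $\bom\in L^\infty(\calC)$ be a nonzero traveling wave with velocity $V\ne0$. Assume that its support is the projection of a compact set $D\subset\bbR^2$ disjoint from $D+(2\pi k,0)$ for all integers $k\ne0$. There are $\eta,C>0$ with the following property. Let $\omega$ be a solution with $\|\omega\|_\infty\le2\|\bom\|_\infty$ and circulation $\Gamma\ne0$. Suppose that for each $t\in[0,t_*]$ there is $b\in\calC$ such that $\|\omega(t)-\tau_b\bom\|_1\le\eta$ and $\operatorname{supp}\omega(t)$ lies within distance $\eta$ of $\operatorname{supp}\tau_b\bom$. Then $t_*\le C/|\Gamma|$.
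\end{theorem}

It applies, for example, to the data $\bom+m|\bom|$.

\begin{remark}
We do not prove $L^1$ instability for degenerate streets, and we do not treat $V=0$ or cores that touch. The data in Theorem~\ref{thm:main}(i) are made by moving a piece of area $O(m)$ from one core to the heights $x_2=\pm1/m$. They are therefore not close to $\bom$ in $L^1(|x_2|dx)$. The second family of data in the theorem is close in that norm, but has nonzero circulation. Perturbations that preserve the circulation of each core are not addressed.
\end{remark}

\subsection{Literature on the stability of vortex streets}
Von K\'arm\'an \cite{Karman} found that the staggered street of point vortices is linearly unstable to perturbations of longer period, except at one spacing ratio. Kochin \cite{Kochin} and Domm \cite{Domm} showed that the exceptional street is nonlinearly unstable.

It was then asked whether cores of finite size restore stability. Saffman and Schatzman computed the family of patch streets \cite{SS1} and reported a linearly stable band of spacing ratios \cite{SS2}; see also Kida \cite{Kida}. Meiron, Saffman and Schatzman \cite{MSS} later found that the band reduces to a single ratio, which Jim\'enez \cite{Jimenez} and MacKay \cite{MacKay87} explained by the Hamiltonian structure. Luzzatto-Fegiz and Williamson \cite{LW} computed streets with very large cores and studied perturbations of the same period by an energy argument. These results on finite cores are numerical or perturbative.

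Rigorous constructions of streets with small cores are due to Garc\'ia \cite{Garcia} and Cao--Qin--Zhan--Zou \cite{CQZZ}. The closest work to ours is \cite{JQW}, described above. We know of no earlier theorem on the nonlinear stability or instability of streets with large cores.

The effect of a net circulation has been noticed in simpler settings. Montaldi, Souli\`ere and Tokieda \cite[Theorem 2]{MST} proved that point vortices on a cylinder cannot translate rigidly with nonzero velocity unless their total circulation vanishes. Theorem~\ref{thm:all} is a quantitative version of their argument. Numero and Ventura \cite{NV} showed that a circulation on the core of the planar Lamb dipole produces quadratic growth for the linearized equation. In the plane this growth reflects a rotation of the dipole. The cylinder has no rotations, and a street must change its shape.

\subsection{Ideas and difficulties of the proof}
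Suppose that the cores carry a small net circulation of size $m$. The moment $\int x\,\omega\,dx$ of the cores, lifted to the plane, is conserved. So the impulse $P$ measured from a point that moves with the cores satisfies
\begin{equation}\label{eq:lift}
\dot P=-(\text{net circulation})\times(\text{velocity}).
\end{equation}
This is the Kutta--Joukowski lift. For two cores, $P$ is proportional to their relative position. Thus the stagger of a street that moves horizontally should change by a fixed amount in a time of order $1/m$.

The difficulty is that \eqref{eq:lift} does not by itself contradict $L^1$ stability. A solution at distance $\eta\gg m$ from the street may shed a filament that removes the imbalance, and then the drift stops. One has to control a solution with an accuracy better than $m$ for a time $1/m$. For large cores there is no point vortex approximation, and in general no coercive conserved quantity. The linearized equation may have Jordan blocks or growing modes. The only general bound on the growth of errors is $e^{Ct}$, so an approximate solution with an error $O(m^k)$ is of no use, however large $k$ is.

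We overcome this with three observations.
\begin{itemize}
\item \emph{Analyticity.} Although the vorticity is only of bounded variation, the equation for its contours is analytic in a Banach space of Lipschitz functions. After one integration along the contours, it loses no derivatives. Describing steady flows by their streamlines in order to obtain an analytic equation is an idea of Danielski and Shnirelman \cite{DS,Danielski}.
\item \emph{Exponential accuracy.} By nondegeneracy, this equation can be solved for the shape in terms of its time derivative and its impulse. Iterating about $1/m$ times in the complex slow time $\tau=mt$ gives an error $e^{-c/m}$. The iteration is adapted from the theory of slow manifolds of Neishtadt \cite{Neishtadt} and MacKay \cite{MacKay04}; see Kristiansen--Wulff \cite{KW} for semilinear equations.
\item \emph{No stability is needed.} An error $e^{-c/m}$ survives the factor $e^{Ct}$ up to the time $T/m$, where $T$ is small but independent of $m$. The same balance occurs in backward error analysis \cite{HL}. Here $T/m$ is exactly the time that the drift \eqref{eq:lift} needs.
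\end{itemize}

\subsection{Organization of the paper}
\begin{itemize}
\item \S\ref{sec:prelim} contains basic estimates and coordinates for the contours.
\item \S\ref{sec:contour} studies the equation for the contours and its linearization.
\item \S\ref{sec:drift} constructs the drifting solutions and proves Theorem~\ref{thm:main}.
\item \S\ref{sec:family} proves Theorem~\ref{thm:family} and Corollary~\ref{cor:JQW}.
\item \S\ref{sec:all} proves Theorem~\ref{thm:all}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

In \S\S\ref{sec:prelim}--\ref{sec:drift} a street $\bom$ is fixed, and constants may depend on it.

\subsection{Basic estimates}
Let $G_0(x)=-\frac1{2\pi}\log|x|$. Suppose that a curve $\gamma:\bbT\to\bbR^2$ satisfies $\|\gamma\|_{C^{1,1/2}}\le M$ and $|\gamma(\theta)-\gamma(\theta')|\ge M^{-1}\operatorname{dist}(\theta,\theta')$, and let $\Omega$ be its interior. We use two classical estimates:
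\begin{align}
\|\nabla^2(G_0*\mathbf 1_\Omega)\|_{L^\infty(\bbR^2)}&\le C(M),\label{eq:patch}\\
\Big\|\nabla\int_\bbT G_0(\cdot-\gamma(\theta))f(\theta)\,d\theta\Big\|_{L^\infty(\bbR^2)}&\le C(M)\|f\|_{C^{1/2}(\bbT)}.\label{eq:layer}
\end{align}
For the first see \cite{BC} or \cite[Chapter 8]{MB}; its left side is invariant under dilations of $\Omega$. The second is the Plemelj--Privalov bound for Cauchy integrals \cite[Chapter 2]{Mus}. The function $G-G_0$ is even and analytic near $0$, and $\nabla G,\nabla^2G$ are bounded away from the singularity. So both estimates apply to the cores on $\calC$.

\begin{lemma}\label{lem:interp}
Let $f_1,f_2\in L^\infty(\calC)$ have compact support and be rearrangements of each other, with $f_2\in BV$. Then
\[
\|f_1-f_2\|_1\le C\|u[f_1-f_2]\|_2^{1/4},
\]
where $C$ depends only on $\|f_2\|_\infty$, $\|f_2\|_{BV}$ and $|\{f_2\ne0\}|$.
\end{lemma}

\begin{proof}
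Let $g=f_1-f_2$, and let $f_2^\delta$ be a mollification of $f_2$ at scale $\delta\le1$. Since $\|f_1\|_2=\|f_2\|_2$,
\[
\|g\|_2^2=-2\int f_2\,g\le2\|g\|_\infty\|f_2-f_2^\delta\|_1+2\|\nabla f_2^\delta\|_2\|u[g]\|_2\le C\delta+C\delta^{-1}\|u[g]\|_2 .
\]
We may assume $0<\|u[g]\|_2\le1$. Take $\delta=\|u[g]\|_2^{1/2}$ and use $|\{g\neq0\}|\le2|\{f_2\ne0\}|$.
\end{proof}

\subsection{Coordinates for the contours}
Call the core $j$ \emph{peaked} if $\inf S_j=0$, and \emph{flat} otherwise. A reader interested only in patches may take all cores flat and $\Sigma$ a union of circles. The spaces below are then spaces of Lipschitz functions.

For $k=0,1,2$, let $\|f\|_{Y^k}$ be the least $C$ such that
\[
|f(x)|\le C|x|^k,\qquad |f(x)-f(y)|\le C|x|^{k-1}|x-y|\qquad(x,y\in\Sigma_j,\ |y|\le|x|).
\]
Then $Y^0$ is a Banach algebra and $Y^k=r^kY^0$. Let $\Pi$ subtract from a function its mean in $\theta$ on each circle, and let $Y_0^2=\Pi Y^2$. Both $\Pi$ and the mean-zero primitive $\partial_\theta^{-1}$ on $Y^2_0$ are bounded.

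We extend $f\in Y^1$ from $\Sigma_j$ to $B$ as follows. Put $f(0)=0$, interpolate linearly in $r$ across the gaps of $S_j\cup\{0\}$, and take $f$ independent of $r$ for $r\ge\max S_j$. This extension is linear, is bounded into $\operatorname{Lip}(B)$, and commutes with $\partial_\theta$.

Fix a \emph{transversal field}, that is, a vector field $N$ with $N,N_\theta\in Y^1$ and $N\wedge\Lambda_\theta\ge cr^2$. A fine mollification of $\Lambda_\theta^\perp$ in the variable $\theta$ is one. Let
\[
\widetilde\calX=Y^2\times\prod_{j\text{ peaked}}\bbR^2,\qquad \calX=Y_0^2\times\prod_{j\text{ peaked}}\bbR^2 .
\]
We write $q=(\xi,(y_j))\in\widetilde\calX$, and set $y_j=0$ for flat cores. For small $q$, let $H\in Y^0$ be the small solution of the first equation below, and define $X=X[q]$ on $B$ by the second:
\[
H\,N\wedge\Lambda_\theta+\tfrac12H^2\,N\wedge N_\theta=\xi,\qquad X_j=\Lambda_j+y_j+HN .
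\]
Here $HN\in Y^1$ is extended as above. The map $q\mapsto X\in\operatorname{Lip}(B)$ is holomorphic near $0$ in the complexified space. For real $q$, the maps $X_j$ are uniformly bi-Lipschitz and their images remain disjoint in $\calC$. The definition of $H$ is made so that variations satisfy
\begin{equation}\label{eq:var}
\delta X\wedge X_\theta=\delta\xi+\delta y_j\wedge X_\theta\qquad\text{on }\Sigma_j .
\end{equation}
In particular,
\begin{equation}\label{eq:area}
|X_j(B_s)|=|\Lambda_j(B_s)|+\int_\bbT\xi(s,\theta)\,d\theta,\qquad s\in S_j .
\end{equation}
The corresponding vorticity, circulations and impulse are
\[
\omega_q=\sum_j\int\mathbf 1_{X_j(B_s)}\,d\nu_j,\qquad \Gamma_j(q)=\int|X_j(B_s)|\,d\nu_j,\qquad P(q)=\sum_j\int\!\!\int_{X_j(B_s)}x\,dx\,d\nu_j .
\]
Put $\Gamma=\sum_j\Gamma_j$ and $\bar P=P(0)$. By Green's formula, $\Gamma_j$ and $P$ are holomorphic in $q$.

The distribution of a superposition of indicators of nested sets depends only on their areas. Hence $\omega_q$ is a rearrangement of $\bom$ for real $q\in\calX$. Integrating the lengths of the contours, and the areas that they sweep, gives
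\begin{equation}\label{eq:L1}
\|\omega_q\|_\infty+\|\omega_q\|_{BV}\le C,\qquad \|\omega_q-\omega_{\tilde q}\|_1\le C\|q-\tilde q\| .
\end{equation}

\begin{lemma}\label{lem:dist}
For small real $q\in\widetilde\calX$ we have $|P(q)-\bar P|\le C\,d(\omega_q)$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that the $2\delta$-neighborhood of $\bigcup_j\Lambda_j(B)$ projects injectively to $\calC$. Let $\tilde x:\calC\to\bbR^2$ be the inverse of the projection on this set, and zero elsewhere. Then $\int\tilde x\,\omega_q=P(q)$. Since $\int\bom=0$, we also have $\int\tilde x\,\tau_b\bom=\bar P$ for $|b|\le\delta$. Therefore
\begin{equation}\label{eq:Pb}
|P(q)-\bar P|\le C\|\omega_q-\tau_b\bom\|_1
\end{equation}
whenever $b$ is within $\delta$ of the group $\{b:\tau_b\bom=\bom\}$. For the remaining $b$, the quantity $\|\tau_b\bom-\bom\|_1$ has a positive lower bound, because it is continuous and tends to $2\|\bom\|_1$ at infinity. By \eqref{eq:L1}, the bound \eqref{eq:Pb} holds for these $b$ too when $q$ is small.
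\end{proof}

\section{The equation for the contours}\label{sec:contour}

For real $q$ and $W\in\bbR^2$, let $U_j=u[\omega_q]\circ X_j$. Put $W_j=U_j(0)$ if the core $j$ is peaked, and $W_j=W$ if it is flat. Define
\begin{equation}\label{eq:F}
F(q,W)=(F^1,F^2)=\Big(\Pi\big[\psi[\omega_q]\circ X_j-W_j\wedge X_j\big],\ (W_j-W)_{j\text{ peaked}}\Big).
\end{equation}
Note that
\begin{equation}\label{eq:Ftheta}
\partial_\theta F^1=(U-W_j)\wedge X_\theta .
\end{equation}
So a zero of $F$ is a traveling wave with velocity $W$. By \eqref{eq:beta}, $F(0,V)=0$. Let $A(\xi,y)=(\partial_\theta^{-1}\xi,y)$, a bounded operator on $\calX$. We will see in \S\ref{subsec:exact} that the Euler equation, in a frame moving with velocity $W(t)$, takes the form $A\dot q=F(q,W)$.

We fix two auxiliary linear maps. First, $DP(0):\calX\to\bbR^2$ is onto. Indeed, suppose $b\cdot DP(0)=0$ with $b\neq0$. Take $\delta\xi=g(r)\Pi(b\cdot\Lambda)$ on $\Sigma_1$, where $g$ is Lipschitz and vanishes near $0$, and let the other components of $\delta q$ vanish. By \eqref{eq:var},
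\[
\int g(s)\int_\bbT|\Pi(b\cdot\Lambda)|^2\,d\theta\,d\nu_1(s)=0 .
\]
The inner integral is positive and $g$ is arbitrary, which contradicts $\nu_1\ne0$. So we can fix $e:\bbR^2\to\calX$ with $DP(0)e=\mathrm{Id}$.

Second, an infinitesimal translation by $b$ is represented by $\delta\xi=b\wedge X_\theta$ on flat cores, and by $(\delta\xi,\delta y_j)=(0,b)$ on peaked ones. Fix $\ell:\widetilde\calX\to\bbR^2$ which is injective on these vectors at $q=0$. We take for $\ell q$ either one of the $y_j$, or the values of $\xi$ at two points of a flat core where the vectors $\Lambda_\theta$ are independent.

The goal of this section is the following statement.

\begin{proposition}\label{prop:L}
The map $F$ extends holomorphically to a complex neighborhood of $(0,V)$ in $\widetilde\calX\times\bbR^2$, with values in the complexification of $\calX$. Let $(q,W)$ be a real zero of $F$ close to $(0,V)$, with $\Gamma(q)=0$. Then $\omega_q$ is a street. The operator
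\[
\calL(q,W)(\delta q,\delta W,\lambda)=\big(DF(q,W)(\delta q,\delta W)-Ae\lambda,\ \ell\,\delta q,\ DP(q)\delta q\big)
\]
is Fredholm of index zero on $\calX\times\bbR^2\times\bbR^2$. It is invertible if and only if $\omega_q$ is nondegenerate.
\end{proposition}

\subsection{Analyticity and the lift identity}

\begin{lemma}\label{lem:holo}
The map $F$ is holomorphic near $(0,V)$. The maps $q\mapsto U_j(0)$ and $q\mapsto(U_j-U_j(0))/r$ are bounded and holomorphic, the latter with values in the bounded functions on $B\setminus\{0\}$.
\end{lemma}

\begin{proof}
For real $q$, Green's formula gives
\begin{equation}\label{eq:U}
U(x)=\int_\Sigma G(X(x)-X(x'))\,X_\theta(x')\,d\Sigma(x').
\end{equation}
Set $\mathsf d=|x-x'|$ if $x,x'$ belong to the same copy of $B$, and $\mathsf d=1$ otherwise. For complex $q$, the vector $z=X(x)-X(x')$ differs from $z^0=\Lambda(x)-\Lambda(x')$ by at most $C\|q\|\mathsf d$. The entire function $Q(z)=2\cosh z_2-2\cos z_1$ satisfies $Q(z^0)\simeq\mathsf d^2$, and $|\nabla Q|\le C\mathsf d$ between $z^0$ and $z$. So $|Q(z)/Q(z^0)-1|\le\frac12$ for small $q$. This defines $G(z)$ holomorphically in $q$, with
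\begin{equation}\label{eq:Gc}
\Big|G(z)+\frac1{2\pi}\log\mathsf d\Big|\le C,\qquad|\nabla G(z)|\le\frac C{\mathsf d}.
\end{equation}
Hence \eqref{eq:U} is bounded, and holomorphic in $q$ for each $x$.

We claim that
\begin{equation}\label{eq:Ucenter}
|U_j(x)-U_j(0)|\le C|x| .
\end{equation}
It suffices to bound the contribution of each contour, of label $s$ say, by $C|x|$. Recall that $|X_\theta|\le Cs$ on it. If the contour belongs to another core, or if $s>2|x|$, we integrate the second bound in \eqref{eq:Gc} along the segment from $0$ to $x$. Otherwise we estimate the contributions at $p=x$ and at $p=0$ separately. Since $\int_\bbT X_\theta\,d\theta=0$, we may add the constant $\frac1{2\pi}\log\max(|p|,s)$ to $G$. Each contribution is then at most
\[
Cs\int_\bbT\Big(1+\Big|\log\frac{|p-se^{i\theta}|}{\max(|p|,s)}\Big|\Big)\,d\theta\le Cs\le C|x| .
\]
This proves \eqref{eq:Ucenter}.

Let $\Phi_j(x)$ be the integral of the form $(U_j-U_j(0))\wedge dX_j$ over the segment $[0,x]$. For real $q$,
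\[
\Phi_j=\psi[\omega_q]\circ X_j-U_j(0)\wedge X_j+\mathrm{const}.
\]
Therefore $\Phi_j(x)-\Phi_j(x')$ is the integral of the same form over $[x',x]$. Both sides of this last identity are holomorphic in $q$, so it holds for complex $q$ as well. Together with \eqref{eq:Ucenter}, it gives $\|\Phi\|_{Y^2}\le C$.

A bounded map into $Y^2$, or into the bounded functions, is holomorphic if all its point values are; this follows from Cauchy's formula. Finally, $F^1=\Pi[\Phi_j+(U_j(0)-W_j)\wedge X_j]$. The second term is present only on flat cores, where $Y^2$ is the space of Lipschitz functions.
\end{proof}

For $(f,(w_j))\in\calX$, define
\[
M(q)(f,w)=-\int_\Sigma f\,X_\theta\,d\Sigma+\sum_{j\text{ peaked}}\Gamma_j(q)\,w_j .
\]

\begin{lemma}[Lift identity]\label{lem:lift}
For $\delta q\in\calX$ we have
\begin{equation}\label{eq:M}
M(q)A\,\delta q=DP(q)\delta q,\qquad M(q)F(q,W)=-\Gamma(q)W .
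\end{equation}
In particular, $M(q)Ae$ is close to the identity for small $q$.
\end{lemma}

\begin{proof}
We may take $q$ and $W$ real. If $v$ is divergence free, then
\[
\int_\bbT X\,\big((v\circ X)\wedge X_\theta\big)(s,\theta)\,d\theta=\int_{X(B_s)}v\,dx .
\]
Since $DP(q)\delta q=\int_\Sigma X\,(\delta X\wedge X_\theta)\,d\Sigma$, the first identity follows from \eqref{eq:var} and an integration by parts in $\theta$. In the same way, \eqref{eq:Ftheta} gives
\[
M(q)F(q,W)=\int_\calC u[\omega_q]\,\omega_q\,dx-\sum_j\Gamma_jW_j+\sum_{j\text{ peaked}}\Gamma_j(W_j-W).
\]
The integral vanishes because $\nabla G$ is odd, and the sums add up to $-\Gamma W$.
\end{proof}

\subsection{Regularity}
A patch with Lipschitz boundary need not have a Lipschitz velocity. The equation supplies the missing regularity.

\begin{lemma}\label{lem:reg}
Let $(q,W)$ be real and close to $(0,V)$, and suppose that $f=\partial_\theta F^1(q,W)$ satisfies $\|f\|_{Y^2}\le1$. Then $\|\nabla u[\omega_q]\|_\infty\le C$. If $F(q,W)=0$, then $X_\theta$ is Lipschitz and \eqref{eq:beta} holds for $(\omega_q,X,W)$.
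\end{lemma}

\begin{proof}
Let $v=U-W_j$ on $\Sigma_j$. At $(0,V)$ we have $v=\beta\Lambda_\theta$. By Lemma~\ref{lem:holo}, the bounds $|v|\le Cr$ and $|v\wedge N|\ge cr^2$ persist nearby.

We claim that $\|v(s,\cdot)\|_{C^{1/2}(\bbT)}\le Cs$. For $s$ bounded below this holds because $u=u[\omega_q]$ is log-Lipschitz. For small $s$ the core is peaked, and we consider the field
\[
z\mapsto s^{-1}\big(u(X_j(0)+sz)-u(X_j(0))\big).
\]
By \eqref{eq:Ucenter} it is bounded on any fixed disc, uniformly for small $s$. It is divergence free and has bounded curl. The claim follows from interior elliptic estimates.

By \eqref{eq:Ftheta},
\begin{equation}\label{eq:Htheta}
H_\theta=\frac{f-v\wedge(\Lambda_\theta+HN_\theta)}{v\wedge N}.
\end{equation}
So the curves $s^{-1}(X_j(s,\cdot)-X_j(0))$, $s\in S_j$, are bounded in $C^{1,1/2}$. They are also uniformly bi-Lipschitz. Applying \eqref{eq:patch} to each of them and integrating against $|\nu_j|$, we obtain $\|\nabla u\|_\infty\le C$.

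Now $v\in Y^1$, and \eqref{eq:Htheta} gives $H_\theta\in Y^0$. Hence $X_\theta$ is Lipschitz. If $F=0$, then $W_j=W$, and $v$ is parallel to $X_\theta$ with $|v|\simeq r$. This is \eqref{eq:beta}.
\end{proof}

In particular, $\beta$ and $1/\beta$ belong to $Y^0$.

\subsection{The linearized operator}

\begin{lemma}\label{lem:kernel}
Let $(q,W)$ be a real zero of $F$ as in Lemma~\ref{lem:reg}. The formulas $\zeta=\delta\xi+\delta y_j\wedge X_\theta$ and $V'=\delta W$ define a bijection from the kernel of $DF(q,W)$ in $\calX\times\bbR^2$ onto the solutions of \eqref{eq:lin} for $\omega_q$. Condition \eqref{eq:linP} corresponds to $DP(q)\delta q=0$.
\end{lemma}

\begin{proof}
We may compute $DF$ pointwise, along real directions. At a fixed point of $\calC$, the variation of $\psi[\omega_q]$ is the potential $\phi$ of $\zeta=\delta X\wedge X_\theta$. The gradient of $\psi[\omega_q]$ is jointly continuous in $q$ and $x$, and $(U-W)\wedge\delta X=-\beta\zeta$. Hence
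\begin{equation}\label{eq:DF}
DF(\delta q,\delta W)=\Big(\Pi\big[\phi\circ X-\beta\zeta-\delta W_j\wedge X\big],\ (\delta W_j-\delta W)_{j\text{ peaked}}\Big).
\end{equation}
So elements of the kernel solve \eqref{eq:lin}, with $Z=\delta X$.

For $b\ne0$, the functions $b\wedge X_\theta$ and $\Pi[b\wedge X]$ have maxima of exact order $s$ on the circle of radius $s$. On a peaked core they therefore do not belong to $Y^2$. The first of these facts shows that $\zeta$ determines $\delta q$.

Conversely, let $\zeta=Z\wedge X_\theta$ and $V'$ solve \eqref{eq:lin}. Put $\delta y_j=Z_j(0)$ on peaked cores, $\delta\xi=(Z-\delta y_j)\wedge X_\theta\in Y^2_0$, and $\delta W=V'$. The first component of \eqref{eq:DF} is then $\Pi[(V'-\delta W_j)\wedge X]$. It lies in $Y^2$ by Lemma~\ref{lem:holo}. So $\delta W_j=V'$ on the peaked cores too, and \eqref{eq:DF} vanishes. The last assertion is the formula for $DP$.
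\end{proof}

\begin{lemma}\label{lem:Fred}
The operator $D_qF(0,V):\calX\to\calX$ is the sum of an isomorphism and a compact operator.
\end{lemma}

\begin{proof}
Up to bounded operators of finite rank, it suffices to consider $\delta y=0$ and the first component of \eqref{eq:DF}. This is
\[
-\Pi(\beta\,\delta\xi)+K\delta\xi,\qquad K\delta\xi=\Pi[\phi\circ\Lambda-\delta W_j\wedge\Lambda].
\]
Here $\delta W_j=0$ on flat cores, and $\delta W_j=\int_\Sigma\nabla^\perp G(\Lambda_j(0)-\Lambda)\,\delta\xi\,d\Sigma$ on peaked ones. The function $\beta$ has one sign on each contour. So $\delta\xi\mapsto\Pi(\beta\,\delta\xi)$ has the bounded inverse
\[
f\mapsto\frac1\beta\Big(f-\frac{\int_\bbT f\beta^{-1}d\theta}{\int_\bbT\beta^{-1}d\theta}\Big).
\]

To treat $K$, write $\phi=\sum_k\int\phi_{k,s}\,d\nu_k(s)$, where $\phi_{k,s}$ is the potential of a single contour. Put $a_k(s)=s^{-2}\|\delta\xi(s,\cdot)\|_{C^{1/2}(\bbT)}$ on $\Sigma_k$. By \eqref{eq:layer} and scaling, $\|\nabla\phi_{k,s}\|_\infty\le Cs\,a_k(s)$. Directly from the kernel, $|\nabla^2\phi_{k,s}|\le Ca_k(s)$ on $\Lambda_k(B_{s/2})$ and on the other cores. Together these give
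\[
|\nabla\phi_{k,s}(\Lambda_j(x))-\nabla\phi_{k,s}(\Lambda_j(0))|\le C|x|\,a_k(s)\qquad\text{for a.e. }x\in B .
\]
Integrating, we find
\begin{equation}\label{eq:K}
\|K\delta\xi\|_{Y^2}\le C\sum_k\int a_k(s)\,d|\nu_k|(s).
\end{equation}
A bounded sequence in $Y^2_0$ has a subsequence converging locally uniformly to an element of $Y_0^2$. For the differences from the limit, the functions $a_k$ are uniformly bounded and tend to zero pointwise. By \eqref{eq:K} and dominated convergence, $K$ is compact.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:L}}]
The first two assertions are Lemmas~\ref{lem:holo} and~\ref{lem:reg}. By Lemma~\ref{lem:Fred}, $\calL(0,V)$ is Fredholm of index zero, and so are the nearby operators.

Differentiate the second identity in \eqref{eq:M} along $\calX\times\bbR^2$. Since $F(q,W)=0$ and $\Gamma$ vanishes on $q+\calX$, we get $M(q)DF(q,W)=0$. So every element of $\ker\calL(q,W)$ has $M(q)Ae\lambda=0$, that is, $\lambda=0$. By Lemma~\ref{lem:kernel}, the kernel therefore consists of the solutions of \eqref{eq:lin}--\eqref{eq:linP} with $\ell\,\delta q=0$.

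The translations solve \eqref{eq:lin}--\eqref{eq:linP}. They are mapped bijectively onto $\bbR^2$ by $\ell$, because $|X_\theta-\Lambda_\theta|\le C\|q\|$. Hence the kernel is trivial exactly when there are no other solutions.
\end{proof}

\section{Slow drift and instability}\label{sec:drift}

In this section $\bom$ is nondegenerate and $V\ne0$. We create an imbalance of circulation by shrinking the first core. Since $\nu_1\neq0$, there is $r_0\in(0,1]$ with
\[
\sigma:=-2\pi\int\min(s,r_0)^2\,d\nu_1(s)=-4\pi\int_0^{r_0}r\,\nu_1((r,1])\,dr\ne0 .
\]
Let $\chi\in\widetilde\calX$ have $\xi=-\min(r,r_0)^2$ on $\Sigma_1$ and all other components zero. By \eqref{eq:area}, $\Gamma(q)=\sigma m$ for $q\in m\chi+\calX$. A prime denotes the derivative in the slow time $\tau$.

\begin{proposition}[Exponentially accurate drift]\label{prop:slow}
There are $T_1,c_1,C>0$ such that for all small $m>0$ there are real analytic paths $q(\tau)\in m\chi+\calX$ and $W(\tau)\in\bbR^2$, $0\le\tau\le T_1$, satisfying
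\begin{gather}
\|mAq'-F(q,W)\|_\calX\le Ce^{-c_1/m},\label{eq:res}\\
\|q(\tau)\|+|W(\tau)-V|\le C(m+\tau),\qquad |P(q(\tau))-\bar P+\sigma\tau V|\le C\tau(m+\tau),\label{eq:drift}\\
\|\nabla u[\omega_{q(\tau)}]\|_\infty\le C.\label{eq:Lip}
\end{gather}
Moreover, each $q(\tau)$ is within $Cm$ of some $q^\flat\in\calX$ for which $\omega_{q^\flat}$ is a street.
\end{proposition}

\subsection{The approximate solution}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:slow}}]
By Proposition~\ref{prop:L} and the holomorphic implicit function theorem, the system
\begin{equation}\label{eq:G}
F(q,W)-Ae\lambda=f,\qquad\ell q=0,\qquad P(q)=p,\qquad q\in m\chi+\calX
\end{equation}
has a unique solution $z=(q,W,\lambda)=\calG(f,p,m)$ near $z_0=(0,V,0)$, for $(f,p,m)$ in a complex ball about $(0,\bar P,0)$. The map $\calG$ is holomorphic and Lipschitz on this ball, and it is real for real arguments.

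\medskip
\noindent\textbf{Step 1: Iteration.}
Starting from the constant $z_0$, define $z_n=(q_n,W^{(n)},\lambda_n)$ by
\begin{equation}\label{eq:iter}
z_{n+1}(\tau)=\calG\Big(mAq_n'(\tau),\ \bar P-\sigma\int_0^\tau W^{(n)},\ m\Big).
\end{equation}
Note that $q_n'$ takes values in $\calX$. We consider $z_n$ on the complex disc $|\tau|<\rho-n\kappa m$, where $\rho$ and $\kappa$ are chosen below, and write $|\cdot|_n$ for the supremum norm on that disc. Cauchy's estimate gives $m|g'|_{n+1}\le\kappa^{-1}|g|_n$. Hence, as long as the arguments in \eqref{eq:iter} lie in the ball,
\begin{align*}
|z_{n+1}-z_0|_{n+1}&\le C_0(\kappa^{-1}+\rho)\,|z_n-z_0|_n+C_0(\rho+m),\\
|z_{n+1}-z_n|_{n+1}&\le C_0(\kappa^{-1}+\rho)\,|z_n-z_{n-1}|_n ,
\end{align*}
with $C_0$ independent of $\rho,\kappa,m,n$. Take $\kappa=4C_0$ and $m\le\rho\le1/(4C_0)$. By induction,
\[
|z_n-z_0|_n\le4C_0\rho,\qquad|z_{n+1}-z_n|_{n+1}\le 4C_0\rho\,2^{-n}.
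\]
The first bound puts the arguments in \eqref{eq:iter} within $O(\rho)$ of $(0,\bar P,0)$. So the induction closes if $\rho$ is small. We fix such a $\rho$, small enough also for the lemmas of \S\S\ref{sec:prelim}--\ref{sec:contour} to apply within distance $4C_0\rho$ of $z_0$.

Now take $n=\lfloor\rho/(2\kappa m)\rfloor-1$, and set $z=(q,W,\lambda)=z_{n+1}$ and $T_1=\rho/4$. Both $z$ and $z_n$ are holomorphic for $|\tau|<\rho/2$, and real for real $\tau$. By Cauchy's estimate, for $|\tau|\le T_1$,
\begin{equation}\label{eq:close}
\|z'\|+\|z_n'\|\le C,\qquad\|z-z_n\|+\|z'-z_n'\|\le Ce^{-c_1/m}.
\end{equation}

\medskip
\noindent\textbf{Step 2: The multiplier $\lambda$.}
By \eqref{eq:G} and \eqref{eq:iter},
\begin{equation}\label{eq:exact}
F(q,W)=A(e\lambda+mq_n'),\qquad DP(q)q'=-\sigma W^{(n)},\qquad P(q(0))=\bar P .
\end{equation}
Apply $M(q)$ to the first equation. Using \eqref{eq:M}, then \eqref{eq:close} and the second equation, we find
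\[
-\sigma mW=M(q)Ae\lambda+m\,DP(q)q_n'=M(q)Ae\lambda-\sigma mW+O(e^{-c_1/m}).
\]
Hence $\lambda=O(e^{-c_1/m})$, and \eqref{eq:res} follows.

\medskip
\noindent\textbf{Step 3: The remaining bounds.}
The first argument of $\calG$ in \eqref{eq:iter} is $O(m)$ by \eqref{eq:close}. So $z(0)=z_0+O(m)$, and $\|z'\|\le C$ gives the first bound in \eqref{eq:drift}. The second follows by integrating the second equation in \eqref{eq:exact}. The first equation in \eqref{eq:exact} shows that $\|\partial_\theta F^1\|_{Y^2}\le Cm$. So Lemma~\ref{lem:reg} gives \eqref{eq:Lip}.

Finally, let $(q^\flat,W^\flat,\lambda^\flat)=\calG(0,P(q(\tau)),0)$. It is within $Cm$ of $z(\tau)$. Since $\Gamma(q^\flat)=0$, applying $M(q^\flat)$ to \eqref{eq:G} gives $\lambda^\flat=0$. So $\omega_{q^\flat}$ is a street by Proposition~\ref{prop:L}.
\end{proof}

\subsection{The exact solution}\label{subsec:exact}
We may assume $c_1\le\frac12$. For $0\le t\le T_1/m$, set
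\[
b(t)=\int_0^tW(mt')\,dt',\qquad\omega^a(t)=\tau_{b(t)}\,\omega_{q(mt)},\qquad u^a=u[\omega^a].
\]

\begin{lemma}\label{lem:R}
The distribution $R=\partial_t\omega^a+\operatorname{div}(u^a\omega^a)$ satisfies $|\langle R(t),\varphi\rangle|\le Ce^{-c_1/m}\|\nabla\varphi\|_2$ for all $\varphi\in C^1(\calC)$.
\end{lemma}

\begin{proof}
The contours of $\omega^a$ are parametrized by $\widehat X=b(t)+X[q(mt)]$. Differentiating the integrals of $\varphi$ over their interiors, and using the divergence theorem, we obtain
\[
\langle R,\varphi\rangle=\int_\Sigma\varphi(\widehat X)\,\varrho\,d\Sigma,\qquad\varrho=(\partial_t\widehat X-U)\wedge X_\theta .
\]
Write $mAq'-F(q,W)=(f,(w_j))$, and put $w_j=0$ for flat cores. By \eqref{eq:var} and \eqref{eq:Ftheta},
\[
\varrho=m\xi'+(W+my_j'-U)\wedge X_\theta=\partial_\theta f+w_j\wedge X_\theta .
\]
So $|\varrho|\le Ce^{-c_1/m}$ by \eqref{eq:res}, and $\varrho$ has mean zero on each contour. The trace and Poincar\'e inequalities on $B_s$ give
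\[
\int_\bbT|\Pi(\varphi\circ\widehat X)|(s,\theta)\,d\theta\le C\|\nabla(\varphi\circ\widehat X)\|_{L^2(B_s)}\le C\|\nabla\varphi\|_2 .
\]
The constant is independent of $s$ by scaling. Integrating against $|\nu_j|$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\textbf{Step 1: Initial data.}
We place the vorticity removed from the first core in two distant discs. Let
\[
\omega^f_0=\sum_\pm\int\mathbf 1_{(0,\pm1/m)+B_{\sqrt m\min(s,r_0)}}\,d\nu_1(s),\qquad\omega(0)=\omega^a(0)+\omega_0^f .
\]
For each $s\in S_1$, the two discs have total area $2\pi m\min(s,r_0)^2$. By \eqref{eq:area}, this is the area lost by the contour $s$. So $\omega(0)$ is a rearrangement of $\bom$. The impulses agree, because $P(q(0))=\bar P$ and $\int x_2\,\omega_0^f=0$.

By \eqref{eq:L1} and \eqref{eq:drift}, the function $g_0=\omega(0)-\bom$ has $\|g_0\|_1\le Cm$. It is bounded, has mean zero, and is supported in $|x_2|\le2/m$. Since $|G(x)|\le C(1+|x_2|+\log_+\frac1{|x|})$,
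\[
\|u[g_0]\|_2^2=\iint G(x-x')g_0(x)g_0(x')\,dx\,dx'\le Cm^{-1}\|g_0\|_1^2+C\|g_0\|_1\|g_0\|_\infty\le Cm .
\]
This proves (i).

\medskip
\noindent\textbf{Step 2: The distant vorticity.}
Write the solution as $\omega=\omega^c+\omega^f$, where the two parts are transported by $u[\omega]$ from $\omega^a(0)$ and $\omega_0^f$. We have $\|u[\omega]\|_\infty\le C(\|\bom\|_1+\|\bom\|_\infty)$. So if $T\le T_1$ is small, independently of $m$, the images of the two discs stay at vertical distance at least $1/(2m)$ above and below $\operatorname{supp}\omega^c$ for $t\le T/m$. They have equal circulations, and
\[
\nabla^\perp G(x)=-\frac1{4\pi}(\operatorname{sgn}x_2,0)+O(e^{-|x_2|})\qquad\text{for }|x_2|\ge1 .
\]
The uniform flows that they induce therefore cancel, and
\begin{equation}\label{eq:far}
|u[\omega^f]|\le Ce^{-c_1/m}\qquad\text{on }\operatorname{supp}\omega^c .
\end{equation}

\medskip
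\noindent\textbf{Step 3: Energy estimate.}
The difference $g=\omega^c-\omega^a$ is bounded, has compact support and mean zero, and vanishes at $t=0$. It satisfies
\[
\partial_tg=-\operatorname{div}\big(u^ag+u[g]\,\omega^c+u[\omega^f]\,\omega^c\big)-R .
\]
Let $\varphi=\psi[g]$. Its gradient lies in $H^1$ and decays exponentially. The right side above is bounded in $\dot H^{-1}$, so $t\mapsto\nabla\varphi$ is Lipschitz into $L^2$, and we may test with $\varphi$. We have $u[g]\cdot\nabla\varphi=0$. Also, since $g=-\Delta\varphi$ and $\operatorname{div}u^a=0$,
\[
\int g\,u^a\cdot\nabla\varphi=\sum_{i,k}\int\partial_iu^a_k\,\partial_i\varphi\,\partial_k\varphi .
\]
Thus \eqref{eq:Lip}, \eqref{eq:far} and Lemma~\ref{lem:R} give
\[
\frac12\frac d{dt}\|u[g]\|_2^2\le C_1\|u[g]\|_2^2+Ce^{-c_1/m}\|u[g]\|_2 ,
\]
with $C_1$ independent of $m$ and $T$. We now require $T\le c_1/(2C_1)$. By Gronwall's inequality,
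\[
\|u[g(t)]\|_2\le Ce^{C_1t-c_1/m}\le Ce^{-c_1/(2m)},\qquad0\le t\le T/m .
\]
Both $\omega^c(t)$ and $\omega^a(t)$ are rearrangements of $\omega^a(0)$, the latter because $q\in m\chi+\calX$. By Lemma~\ref{lem:interp}, $\|g(t)\|_1$ is exponentially small. Since $\|\omega^f\|_1\le Cm$, we conclude that
\begin{equation}\label{eq:shadow}
\|\omega(t)-\omega^a(t)\|_1\le Cm,\qquad0\le t\le T/m .
\end{equation}

\medskip
\noindent\textbf{Step 4: Conclusion.}
Assertion (iii) and the upper bound in (ii) follow from \eqref{eq:shadow}, \eqref{eq:L1} and Proposition~\ref{prop:slow}. After decreasing $T$ once more, \eqref{eq:drift} gives $|P(q(\tau))-\bar P|\ge\frac12|\sigma||V|\tau$ for $\tau\le T$ and small $m$. By Lemma~\ref{lem:dist} and \eqref{eq:shadow},
\[
d(\omega(t))\ge cmt-Cm .
\]
Hence $d(\omega(T/m))\ge cT/2$ for small $m$. Lemma~\ref{lem:interp}, applied to $\omega(t)$ and $\tau_b\bom$, gives $d_E(\omega(t))\ge c\,d(\omega(t))^4$. This proves (ii).

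For the last assertion of the theorem, take $\omega(0)=\omega^a(0)$. The estimates for $d$ and assertion (iii) follow from the same argument, with $\omega^f=0$.
\end{proof}

\section{Nondegeneracy along families of streets}\label{sec:family}

We first verify nondegeneracy for concentrated streets, and then propagate it by analyticity.

\subsection{Concentrated streets}
Write $\rho_+=\int\mathbf 1_{B_s}d\nu_1$ and $-\rho_-=\int\mathbf 1_{B_s}d\nu_2$, with $\nu_1\ge0\ge\nu_2$. Each of these functions is a steady vortex in the plane. It satisfies \eqref{eq:beta} with $\Lambda(x)=x$, $V=0$ and
\[
\beta(s)=\frac1{2s^2}\int\min(s,s')^2\,d\nu_j(s').
\]
The coordinates of \S\ref{sec:prelim} and Lemmas~\ref{lem:holo}--\ref{lem:Fred} do not use the vanishing of the circulation, and they hold with $G_0$ in place of $G$. We apply them to each of the two planar vortices, with $N(x)=x$ and $W=0$. Denote the resulting objects by $\calX_j$, $F_j^0(q_j)$, $P_j$, $M_j$ and $e_j$.

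\begin{lemma}\label{lem:radial}
The map $(q_j,\lambda_j)\mapsto(F_j^0(q_j)-Ae_j\lambda_j,\ P_j(q_j))$ on $\calX_j\times\bbR^2$ has an invertible derivative at $0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Fred}, it suffices to prove injectivity. Since $M_jF_j^0=0$, an element of the kernel has $\lambda_j=0$. It therefore gives a solution $\zeta$ of \eqref{eq:lin} with $V'=0$.

For $k\ne0$, let $s\,w_k(s)$ be the $k$th Fourier coefficient of $\zeta(s,\cdot)$. The function $w_k$ is bounded on $S_j$. Expanding the logarithm in a Fourier series turns \eqref{eq:lin} into
\[
w_k(s)=\frac1{|k|}\int\Big(\frac{\min(s,s')}{\max(s,s')}\Big)^{|k|-1}w_k(s')\,d\pi_s(s'),\qquad d\pi_s(s')=\frac{\min(s,s')^2\,d\nu_j(s')}{2s^2\beta(s)} .
\]
Each $\pi_s$ is a probability measure on $S_j$. Taking suprema shows that $w_k=0$ for $|k|\ge2$.

All the $\pi_s$ dominate the same nonzero measure $s'^2d\nu_j(s')/\nu_j((0,1])$. So averaging against them contracts the oscillation of a function by a factor less than one, and $w_{\pm1}$ are constant. Thus $\zeta=b\wedge\Lambda_\theta$ for some $b\in\bbR^2$. The variation of $P_j$ is then $\pm\Gamma_0b$, so $b=0$.
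\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:family}(i)}]
Let $z_1=(0,h/2)$, $z_2=(a,-h/2)$ and $\Gamma_1=-\Gamma_2=\Gamma_0$. We look for a street of the form
\begin{equation}\label{eq:ansatz}
\sum_{j=1,2}\eps^{-2}\,\omega_{q_j}\Big(\frac{\cdot-z_j}\eps\Big),\qquad q_j\in\calX_j,\quad P_j(q_j)=0 .
\end{equation}
At the point $z_j+\eps x$, its stream function in a frame with velocity $W$ equals $G_0*\omega_{q_j}(x)+\eps\Psi_j(x)$, up to a constant. Here, with $k=3-j$,
\begin{align*}
\Psi_j(x)&=\int_0^1(v_j(tx)-W)\wedge x\,dt,\\
v_j(x)&=\int\nabla^\perp(G-G_0)(\eps(x-x'))\,\omega_{q_j}(x')\,dx'+\int\nabla^\perp G(z_j-z_k+\eps(x-x'))\,\omega_{q_k}(x')\,dx' .
\end{align*}
Pulling the integrals back to $B$ shows that $\Psi_j$ is holomorphic in $(x,q,W,\eps,a,h)$, also at $\eps=0$.

Let $F_j(q,W)$ be the expression \eqref{eq:F} formed with the stream function $G_0*\omega_{q_j}+\eps\Psi_j$ and with zero frame velocity. It is holomorphic, and equals $F_j^0(q_j)$ at $\eps=0$. For $\eps>0$, the pair $(F_1,F_2)$ is the map \eqref{eq:F} for the configuration \eqref{eq:ansatz}, in rescaled coordinates. The proof of Lemma~\ref{lem:lift} and the oddness of $\nabla G$ and $\nabla G_0$ give
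\begin{equation}\label{eq:Mj}
M_j(q_j)F_j(q,W)=\eps\int(v_j-W)\,\omega_{q_j}=\eps\,\Gamma_j\,(\calW(q)-W),\qquad j=1,2,
\end{equation}
with the same function
\[
\calW(q)=\frac1{\Gamma_0}\iint\nabla^\perp G(z_1-z_2+\eps(x-x'))\,\omega_{q_1}(x)\,\omega_{q_2}(x')\,dx\,dx'
\]
for both cores. Consider
\[
\calK(q,\lambda)=\big(F_j(q,\calW(q))-Ae_j\lambda_j,\ P_j(q_j)\big)_{j=1,2}.
\]
By Lemma~\ref{lem:radial}, $D\calK$ is invertible for small $q$ and $\eps$. So $\calK$ has a unique small zero, which depends analytically on $(\eps,a,h)$. By \eqref{eq:Mj}, this zero has $\lambda=0$. For $\eps>0$ it is thus a traveling wave, and it is a street by the proof of Lemma~\ref{lem:reg}. Its velocity $\calW$ equals \eqref{eq:pv} at $\eps=0$, and so is nonzero for small $\eps$.

To prove nondegeneracy, take a solution of \eqref{eq:lin}--\eqref{eq:linP}. As in Lemma~\ref{lem:kernel}, it gives $(\delta q,\delta W)$ with
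\[
DF_j(\delta q,\delta W)=0,\qquad DP_1\delta q_1+DP_2\delta q_2=0 .
\]
Since $\Gamma_1\ne0$, we can subtract a translation so that $DP_1\delta q_1=0$. Then $DP_2\delta q_2=0$ as well. Differentiating \eqref{eq:Mj} gives $\delta W=D\calW\,\delta q$. Therefore $(\delta q,0)\in\ker D\calK$, and $\delta q$ and $\delta W$ vanish.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:JQW}}]
We use the following facts from \cite[Theorem 1.1, Proposition 4.1, Lemma 5.16]{JQW}. For small $\eps$, each maximizer consists of two patches of strengths $\pm\eps^{-2}$ and areas $\eps^2/2$. It has impulse $\mu$ and travels horizontally. As $\eps\to0$, the relative position of the patches tends to $(\pi,2\mu)$. After translation and rescaling by $\eps$, each patch is the positivity set, in a fixed disc, of a function that converges in $C^1$ to a radial limit. This limit is strictly decreasing, and vanishes with nonzero gradient on the circle of radius $1/\sqrt{2\pi}$.

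It follows that the rescaled boundaries are polar graphs about their centroids, converging to that circle in $C^1$. Up to a translation, each maximizer therefore has the form \eqref{eq:ansatz} with small $q$. Here $\eps$ is replaced by $\eps/\sqrt{2\pi}$, the profiles are $\rho_\pm=\mathbf 1_B/(2\pi)$, $h=2\mu$, and $a$ is close to $\pi$. By \eqref{eq:Mj} it is a zero of $\calK$. So it is the nondegenerate street constructed above for these parameters.

The vertical velocity of that street is analytic in $(\eps,a)$. By \eqref{eq:pv}, it has a simple zero at $a=\pi$ when $\eps=0$. So for small $\eps$ it vanishes for only one $a$ near $\pi$. All maximizers are thus translates of a single nondegenerate street with $V\ne0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Analytic curves}

\begin{definition}\label{def:curve}
A family of streets $\bom_\alpha$, with $\alpha$ in an open interval $I$, is an \textbf{analytic curve} if the following holds near each $\alpha_0\in I$, after a homeomorphic change of the parameter. In the coordinates of \S\ref{sec:prelim} about $\bom_{\alpha_0}$, for some transversal field, there is a real analytic path $(q(\alpha),W(\alpha))\in\widetilde\calX\times\bbR^2$ of zeros of $F$ with $q(\alpha_0)=0$, such that $\bom_\alpha$ is a nonzero multiple of a translate of $\omega_{q(\alpha)}$.
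\end{definition}

Since $q(\alpha)$ lies in $\widetilde\calX$, the areas of the cores may vary along the curve.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:family}(ii)}]
Nondegeneracy is unaffected by translations and by multiplication by a constant. So by Proposition~\ref{prop:L}, the street $\bom_\alpha$ is nondegenerate, for $\alpha$ near $\alpha_0$, exactly when $\calL(q(\alpha),W(\alpha))$ is invertible. This is an analytic family of Fredholm operators of index zero. By the Lyapunov--Schmidt reduction, invertibility near $\alpha_0$ is equivalent to the nonvanishing of an analytic determinant. Hence, in a neighborhood of $\alpha_0$, either all streets are degenerate, or none is except possibly $\bom_{\alpha_0}$.

The set of $\alpha_0$ for which the first alternative holds is therefore open and closed in $I$. By hypothesis it is not all of $I$, so it is empty. The degenerate parameters thus have no accumulation point in $I$. The same argument, applied to the analytic function $|W(\alpha)|^2$, shows that the parameters with zero velocity have none either.
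\end{proof}

\section{Streets without the nondegeneracy condition}\label{sec:all}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:all}}]
Choose $\delta>0$ such that $D$ is at distance more than $4\delta$ from its nontrivial translates by $2\pi\bbZ\times\{0\}$. As in Lemma~\ref{lem:dist}, we can take $\eta\le\delta$ so small that $\|\tau_b\bom-\bom\|_1\le3\eta$ implies $\tau_b\bom=\tau_{b'}\bom$ for some $b'$ with $|b'|\le\delta$.

Divide $[0,t_*]$ by times $t_i$ so finely that in each step $\omega$ changes by at most $\eta$ in $L^1$ and every particle moves by at most $\eta$. The translations in the hypothesis can then be chosen successively as vectors $b_i\in\bbR^2$ with $|b_{i+1}-b_i|\le\delta$.

For $x\in\operatorname{supp}\omega(0)$, let $\Xi(t,x)\in\bbR^2$ be the lift of the trajectory of $x$ that starts within $\eta$ of $D+b_0$. Suppose that $\Xi(t_i,x)$ is within $\eta$ of $D+b_i$. Then $\Xi(t_{i+1},x)$ is within $3\delta$ of $D+b_{i+1}$. By hypothesis it is also within $\eta$ of some periodic translate of this set, which must therefore be the set itself. By induction, the diameter of $\Xi(t,\operatorname{supp}\omega(0))$ is at most $C$ on $[0,t_*]$.

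Let
\[
\bar x(t)=\frac1{\|\omega(0)\|_1}\int\Xi(t,x)\,|\omega(0,x)|\,dx,\qquad\text{so that}\qquad\frac{d\bar x}{dt}=\frac1{\|\omega\|_1}\int u[\omega]\,|\omega|\,dx .
\]
The function $|\bom|$ is transported along with $\bom$, so $\operatorname{div}((u[\bom]-V)|\bom|)=0$. Testing this with functions equal to the lifted coordinates near $D$ gives $\int u[\bom]\,|\bom|=V\|\bom\|_1$. Moreover, $\|u[g]\|_\infty\le C\|g\|_1+C\|g\|_1^{1/2}\|g\|_\infty^{1/2}$ for every $g$. Hence, if $\eta$ is small,
\[
\Big|\frac{d\bar x}{dt}-V\Big|\le C\sqrt\eta\le\frac{|V|}2\qquad\text{on }[0,t_*].
\]

On the other hand, $\int\Xi(t,x)\,\omega(0,x)\,dx$ is constant in time, since its derivative is $\int u[\omega]\,\omega=0$. By the bound on the diameter, it differs from $\Gamma\bar x(t)$ by at most $C$. Therefore
\[
\tfrac12|\Gamma||V|\,t_*\le|\Gamma|\,|\bar x(t_*)-\bar x(0)|\le C .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

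\bibitem{BD} J.~Beichman and S.~Denisov, 2D Euler equation on the strip: stability of a rectangular patch, \emph{Comm. Partial Differential Equations} 42 (2017), 100--120.

\bibitem{BC} A.~L.~Bertozzi and P.~Constantin, Global regularity for vortex patches, \emph{Comm. Math. Phys.} 152 (1993), 19--28.

\bibitem{BT} B.~Buffoni and J.~Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{CQZZ} D.~Cao, G.~Qin, W.~Zhan and C.~Zou, K\'arm\'an vortex street for the generalized surface quasi-geostrophic equation, \emph{Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem{Danielski} A.~Danielski, Analytic structure of stationary flows of an ideal fluid with a stagnation point, arXiv:2407.14715.

\bibitem{DS} A.~Danielski and A.~Shnirelman, Complex analytic structure of stationary flows of an ideal incompressible fluid, arXiv:2405.06679.

\bibitem{Domm} U.~Domm, \"Uber die Wirbelstra{\ss}en von geringster Instabilit\"at, \emph{Z. Angew. Math. Mech.} 36 (1956), 367--371.

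\bibitem{Garcia} C.~Garc\'ia, K\'arm\'an vortex street in incompressible fluid models, \emph{Nonlinearity} 33 (2020), 1625--1676.

\bibitem{HL} E.~Hairer and C.~Lubich, The life-span of backward error analysis for numerical integrators, \emph{Numer. Math.} 76 (1997), 441--462.

\bibitem{JQW} I.-J.~Jeong, G.~Qin and K.~Woo, A variational theory for von K\'arm\'an vortex streets, arXiv:2611.26051.

\bibitem{Jimenez} J.~Jim\'enez, On the linear stability of the inviscid K\'arm\'an vortex street, \emph{J. Fluid Mech.} 178 (1987), 177--194.

\bibitem{Karman} T.~von K\'arm\'an, \"Uber den Mechanismus des Widerstandes, den ein bewegter K\"orper in einer Fl\"ussigkeit erf\"ahrt, \emph{Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.} (1911), 509--517, and (1912), 547--556.

\bibitem{Kida} S.~Kida, Stabilizing effects of finite core on K\'arm\'an vortex street, \emph{J. Fluid Mech.} 122 (1982), 487--504.

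\bibitem{Kochin} N.~E.~Kochin, On the instability of von K\'arm\'an's vortex streets, \emph{Dokl. Akad. Nauk SSSR} 24 (1939), 19--23.

\bibitem{KW} K.~U.~Kristiansen and C.~Wulff, Exponential estimates of symplectic slow manifolds, \emph{J. Differential Equations} 261 (2016), 56--101.

\bibitem{LW} P.~Luzzatto-Fegiz and C.~H.~K.~Williamson, Structure and stability of the finite-area von K\'arm\'an street, \emph{Phys. Fluids} 24 (2012), 066602.

\bibitem{MacKay87} R.~S.~MacKay, Instability of vortex streets, \emph{Dynam. Stability Systems} 2 (1987), 55--71.

\bibitem{MacKay04} R.~S.~MacKay, Slow manifolds, in \emph{Energy Localisation and Transfer}, World Scientific, 2004, 149--192.

\bibitem{MB} A.~J.~Majda and A.~L.~Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{MSS} D.~I.~Meiron, P.~G.~Saffman and J.~C.~Schatzman, The linear two-dimensional stability of inviscid vortex streets of finite-cored vortices, \emph{J. Fluid Mech.} 147 (1984), 187--212.

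\bibitem{MST} J.~Montaldi, A.~Souli\`ere and T.~Tokieda, Vortex dynamics on a cylinder, \emph{SIAM J. Appl. Dyn. Syst.} 2 (2003), 417--430; arXiv:math/0210028.

\bibitem{Mus} N.~I.~Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff, 1953.

\bibitem{Neishtadt} A.~I.~Neishtadt, Persistence of stability loss for dynamical bifurcations I, \emph{Differential Equations} 23 (1987), 1385--1391.

\bibitem{NV} F.~P.~Numero and P.~Ventura, Linear stability of the Lamb--Chaplygin dipole, arXiv:2606.09775.

\bibitem{SS1} P.~G.~Saffman and J.~C.~Schatzman, Properties of a vortex street of finite vortices, \emph{SIAM J. Sci. Statist. Comput.} 2 (1981), 285--295.

\bibitem{SS2} P.~G.~Saffman and J.~C.~Schatzman, Stability of a vortex street of finite vortices, \emph{J. Fluid Mech.} 117 (1982), 171--185.

\end{thebibliography}

\end{document}
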